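\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\G{{\mathcal G}}\def\A{{\mathcal A}}\def\P{{\mathcal P}}
\def\N{{\mathcal N}}\def\H{{\mathcal H}}\def\F{{\mathcal F}}
\def\L{{\mathcal L}}\def\C{{\bf C}}\def\m{{\mathfrak m}}
\def\la{\lambda}\def\e{\varepsilon}
\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\Pf{{\rm Pf}}\def\tr{{\rm tr}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\bf\LARGE A short proof of the quantization theorem for semisimple
orbits in $\G^*$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Donin, Gurevich and Shnider showed that the operators of a simple Lie
algebra on a generalized Verma module of highest weight $\la/h$ quantize
the semisimple coadjoint orbit through $\la$. Our first section is a short
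and complete proof of this, for every orbit. A single matrix coefficient
maps operators to functions. The Casimir element shows that this map is
injective, and Nakayama's lemma shows that it is onto near $h=0$. The same
argument makes the whole family a free module after a localization of the
parameters. The original theorem also asserts freeness over the polynomial
ring $\C[\la,h]$ itself. The second section shows that this assertion,
though true for $sl(n)$, is false for $so(8)$, so the localization cannot
be dropped. The third section carries the corrected statement over to the
quantized enveloping algebra. The earlier proof compared multiplicities by
means of duality for generalized Verma modules, and neither the comparison
nor the duality is needed here.
\end{abstract}

\section{Quantizing the orbits by the symbol map}

We fix a complex simple Lie algebra $\G=\N^-\oplus\H\oplus\N^+$ with simply
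connected group $G$, and a Levi subalgebra $\L$, given by a subset of the
simple roots, with connected subgroup $L$. Put $\P=\L+\N^+$, and let
$\N^-_\P$ be the sum of the root spaces not in $\P$. The characters of $\P$
are the weights $\la=\sum_{i\in I}\la_i\omega_i$, where $I$ labels the
simple roots outside $\L$ and the $\omega_i$ are fundamental weights. We
view them as elements of $\G^*$ vanishing on all root spaces. Let
$\delta(\la)=\prod(\la,\alpha)$, the product over the positive roots outside
$\L$. The characters with stabilizer exactly $\L$ form the set
$\Lambda=\{\delta\neq0\}$. For $\la_0\in\Lambda$, let $\F_{\la_0}$ be the
algebra of polynomials on $\G^*$ restricted to the orbit $G\la_0$. Its
Kirillov bracket is determined by $\{X,Y\}=[X,Y]$ for $X,Y\in\G$.

Let $N=\C[G/L]$. We use two textbook facts about it.
\begin{itemize}
\item[(A)] A semisimple orbit is closed and has connected stabilizer
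\cite{Ko}. So for each $\la_0\in\Lambda$, the map $g\mapsto g\la_0$
identifies $\F_{\la_0}$ with $N$.
\item[(B)] A simple $G$-module $E$ occurs in $N$ with the finite
multiplicity $\dim E^L$ (Frobenius reciprocity).
\end{itemize}

Now let $h$ and the $\la_i$ be indeterminates, let $R=\C[\la,h]$, and let
$K$ be its field of fractions. Let $\phi$ be the representation of $\G$ on
the generalized Verma module $M=K\otimes U(\N^-_\P)v_0$ induced from the
character $\la/h$ of $\P$. For $X\in\G$ put $\hat X=h\phi(X)$, so that
\begin{equation}\label{comm}
[\hat X,\hat Y]=h\,\widehat{[X,Y]}.
\end{equation}
When $X$ is commuted past a monomial of $U(\N^-_\P)$, at most one element of
$\P$ reaches $v_0$ in each term. Hence, in a monomial basis of $M$, the
matrix entries of $\hat X$ are linear forms in $(\la,h)$.

Let $\A$ be the graded $R$-algebra generated by the matrices $\hat X$.
Substituting $\la=\la_0$ in the entries gives a surjection
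$\pi:\A\to\A_{\la_0}$ onto an algebra of matrices over $\C[h]$. These are
the algebras $\A_{\la,h}$ and $\A_{\la_0,h}$ of \cite{DGS}. By (\ref{comm}),
the derivations $h^{-1}[\hat X,\,\cdot\,]$ act locally finitely on both. So
$G$ acts on both by automorphisms, with $g\hat X=\widehat{gX}$, and $\pi$ is
equivariant.

Theorem 1.1 of \cite{DGS} states that $\A$ is free over $R$ and that each
$\A_{\la_0}$ quantizes $\F_{\la_0}$. The second statement is part (ii)
below. The first is false in general (Proposition \ref{counter}), and part
(i) is its corrected form. Let $R'$ be obtained from $R$ by inverting all
homogeneous polynomials of the form $\delta^n+hr$, with $n\geq0$ and
$r\in R$, and put $\A'=\A\otimes_RR'$. Since $R'\subset\C[\Lambda][[h]]$,
part (i) gives freeness when $\la$ varies over all of $\Lambda$ and $h$ is a
formal parameter.

\begin{theorem}\label{main}
{\rm(i)} There is a graded $G$-equivariant isomorphism of $R'$-modules
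$\A'\cong N\otimes R'$. In particular, $\A'$ is free over $R'$.

{\rm(ii)} For every $\la_0\in\Lambda$, the algebra $\A_{\la_0}$ is an
equivariant quantization of $\F_{\la_0}$. That is, it is free over $\C[h]$,
the rule $\hat X\mapsto X$ defines an algebra isomorphism
$\A_{\la_0}/h\A_{\la_0}\cong\F_{\la_0}$, and $h^{-1}[a,b]$ induces the
Kirillov bracket.
\end{theorem}

For $a\in\End_K(M)$, write $\ev a$ for the coefficient of $v_0$ in $av_0$.
The functional $\ev{\,\cdot\,}$ is $\L$-invariant, because $\L$ preserves
the decomposition $M=Kv_0\oplus\N^-_\P M$.

\begin{lemma}\label{key}
Let $V\subset\End_K(M)$ be a complex subspace stable under
$[\phi(X),\,\cdot\,]$ for all $X\in\G$. If $\ev a=0$ for all $a\in V$, then
$V=0$.
\end{lemma}

\begin{proof}
The identity $\phi(X)av=[\phi(X),a]v+a\phi(X)v$ shows that the $K$-span $W$
of $Vv_0$ is stable under $\P$, and that the common kernel of $V$ is stable
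under $\G$. Since $v_0$ generates $M$, it suffices to prove that $W=0$.

Otherwise $W$ has a vector of maximal weight $\la/h-\nu$, and $\N^+$ kills
this vector. By hypothesis $v_0\notin W$, so $\nu$ is a nonempty sum of
positive roots outside $\L$. The Casimir element has the same eigenvalue on
this vector as on $v_0$. With $\rho$ the half sum of the positive roots,
this says
$$2(\la,\nu)=h\,(\nu-2\rho,\nu).$$
As $h$ and the $\la_i$ are independent, $(\omega_i,\nu)=0$ for all $i\in I$.
But $\sum_{i\in I}\omega_i$ pairs positively with every positive root
outside $\L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define the symbol map
$$\sigma:\A\to N\otimes R,\qquad \sigma(a)(g)=\ev{g^{-1}a}.$$
It is $R$-linear, equivariant and graded, with $N$ in degree zero. The
lemma, applied to its kernel, shows that $\sigma$ is injective.

We have $\hat Xv_0=\la(X)v_0$ for $X\in\P$, and $\hat Xv_0=hXv_0$ for
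$X\in\N^-_\P$. So $\hat Xv_0\equiv\la(X)v_0$ modulo $h$ for all $X\in\G$,
and therefore
\begin{equation}\label{symb}
\sigma(\hat X_1\cdots\hat X_n)(g)\equiv(g\la)(X_1)\cdots(g\la)(X_n)\pmod h.
\end{equation}
Fix $\la_0\in\Lambda$. Let $\m\subset R$ be the ideal of the point
$(\la_0,0)$, and let $\sigma_0:\A\to N$ be the value of $\sigma$ at this
point. By (\ref{symb}) and (A), $\sigma_0$ is the algebra homomorphism
$\A\to\F_{\la_0}$ sending $\hat X$ to $X$. In particular it is onto.

(i) Let $Q$ be an isotypic component of the cokernel of $\sigma$. It is a
graded $R$-module, finitely generated by (B), and $Q=\m Q$ because
$\sigma_0$ is onto. By Nakayama's lemma, the zero set of its annihilator
misses $\Lambda\times\{0\}$. By the Nullstellensatz, the annihilator contains
an element $\delta^n+hr$, which we may take homogeneous. So
$Q\otimes_RR'=0$, and $\sigma$ becomes an isomorphism over $R'$.

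(ii) None of the inverted polynomials lies in $\m$, so (i) gives
$\ker\sigma_0=\m\A$. By its definition $\sigma_0$ factors through $\pi$. The
resulting surjection $\A_{\la_0}\to\F_{\la_0}$ thus has kernel
$\pi(\m\A)=h\A_{\la_0}$. The two brackets agree on generators by
(\ref{comm}), hence everywhere by the Leibniz rule. Finally, the isotypic
components of $\A\hookrightarrow N\otimes R$ are finitely generated over
$R$, so those of $\A_{\la_0}$ are finitely generated over $\C[h]$. They
consist of matrices over $\C[h]$, so they are torsion free, and hence free.
\end{proof}

\section{Freeness over the polynomial ring}

The argument in \cite{DGS} identifies $\A/h\A$ with $N\otimes\C[\la]$ for
indeterminate $\la$, after establishing the identification only at points of
$\Lambda$. This step cannot be repaired.

Take $\G=so(8)$, with simple roots $\alpha_i=\e_i-\e_{i+1}$ for $i\leq3$ and
$\alpha_4=\e_3+\e_4$. Let $\L=gl(1)\oplus gl(3)$ be given by
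$\alpha_2,\alpha_3$. Write
$$\la=x\omega_1+y\omega_4=\left(x+\tfrac y2,\tfrac y2,\tfrac y2,\tfrac y2\right),
\qquad\mbox{so that}\qquad\Lambda=\{xy(x+y)\neq0\}.$$

\begin{proposition}\label{counter}
For this pair $(\G,\L)$, the $R$-module $\A$ has a direct summand isomorphic
to the ideal $(x+2h,\,y+2h)$. Hence $\A$ is not flat at any point of the
line $x=y=-2h$.
\end{proposition}

The line contains the origin, and all its other points have $\la\in\Lambda$.
So freeness fails over each of $\C[\la,h]$, $\C[[\la,h]]$ and
$\C[\Lambda][h]$.

\begin{proof}
The module $D=\Hom_G(\G,\A)$ is isomorphic to a direct summand of $\A$. Let
$e_1,\dots,e_4\in\H$ be dual to the $\e_i$, and identify $\G$ with $\G^*$ by
the invariant form for which they are orthonormal. An $\L$-invariant
functional on $\G$ is determined by its values on the coroots $H_1=e_1-e_2$
and $H_4=e_3+e_4$. So, by Lemma \ref{key}, the map
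$$f\mapsto\big(\ev{f(H_1)},\,\ev{f(H_4)}\big)$$
identifies $D$ with a submodule of $R^2$. We compute this submodule.

{\em Generators.} Symmetrization, $p\mapsto\hat p$, gives an equivariant
surjection $S(\G)\otimes R\to\A$. It is multiplicative modulo $h\A$ and
sends invariants to scalars. By a theorem of Kostant \cite{Ko}, the module
$\Hom_G(\G,S(\G))$ is generated over $S(\G)^G$ by the maps
$X\mapsto\partial_Xp$, where $p$ runs over the basic invariants. Here these
are $\tr Z^2$, $\tr Z^4$, $\Pf Z$ and $\tr Z^6$. So $D/hD$ has generators of
degrees $1,3,3,5$, and any homogeneous representatives of them generate $D$.
In degree $1$ we take $X\mapsto\hat X$, which is the vector $\theta=(x,y)$.

In degree $5$ we take $X\mapsto\tr_{\C^8}(X\Omega^5)$, where
$\Omega=\sum X_j\otimes\hat X^j$ acts on $\C^8\otimes M$ and $X_j,X^j$ are
dual bases of $\G$. The $\P$-module $\C^8$ has four composition factors, so
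$\C^8\otimes M$ has a filtration with four quotients, each a highest weight
module of some weight $\la/h+\nu$. Now $2\Omega/h$ is the Casimir operator
of the tensor product minus those of the two factors. So $\Omega$ acts on
each quotient by a scalar $(\la,\nu)+\mbox{const}\cdot h$, and it satisfies
a monic equation of degree $4$ over $R$. The generator of degree $5$ is
therefore redundant, and $D/R\theta$ is generated by two elements of degree
$3$.

{\em Degree $3$.} Let $f(X)=\widehat{\partial_X\Pf}$, with $\Pf$ normalized
to be the product of the coordinates on $\H^*$. The derivative
$\partial_{e_i}\Pf$ is the Pfaffian of the subalgebra $so(6)$ that omits the
index $i$, and $v_0$ is a highest weight vector for this subalgebra. The
symmetrized Pfaffian of $so(6)$ acts on a highest weight vector of weight
$(\mu_1,\mu_2,\mu_3)$ by $(\mu_1+2)(\mu_2+1)\mu_3$. Indeed, by
Harish-Chandra's theorem the eigenvalue is a Weyl invariant polynomial in
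$\mu+(2,1,0)$ with leading term $\mu_1\mu_2\mu_3$. The outer automorphism
shows that it is odd in $\mu_3$, while the invariants of lower degree are
even. With $c=\frac y2(\frac y2+h)$ we obtain
$$\ev{f(e_1)}=\left(\tfrac y2+2h\right)c,\qquad
\ev{f(e_i)}=\left(x+\tfrac y2+2h\right)c\quad(i=2,3,4).$$
The diagram automorphism exchanging $\alpha_1$ and $\alpha_4$ preserves
$\P$, and it exchanges $H_1$ with $H_4$ and $x$ with $y$. Applying it to
$\Pf$ gives a second element $f'\in D$. As vectors in $R^2$,
$$4f=y(y+2h)\,(-x,\ 2x+y+4h),\qquad 4f'=x(x+2h)\,(x+2y+4h,\ -y).$$
Put $\eta=(x+y+2h)\,(0,y)$. Modulo $R\theta$ we have
$2f\equiv(y+2h)\eta$ and $2f'\equiv-(x+2h)\eta$. Since $\theta$ and $\eta$
are independent over $R$, the classes of $f$ and $f'$ are independent over
$\C$, and so they generate $D/R\theta$. Thus
$$D=R\theta\oplus(x+2h,\,y+2h)\,\eta.$$
A nonzero flat ideal of a noetherian domain is locally principal, and this
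ideal is not principal at any point of the line.
\end{proof}

The polynomial statement does hold under a geometric hypothesis. Let $B$ be
the algebra of regular functions on the closed cone
$G\cdot\P^\perp\subset\G^*$. It is known that $B\cong N$ as a $G$-module
when $\L=\H$ \cite{Ko}, and for every $\L$ when $\G=sl(n)$ \cite{BK,KP}.

\begin{proposition}
If $B\cong N$ as a $G$-module, then $\A$ is free over $R$.
\end{proposition}

\begin{proof}
The graded dual of $M$ is the space of polynomials on the big cell $Y$ of
the flag variety of $\P$. The transpose of $\hat X$ has the form
$h\xi_X+\sum\la_ip_{i,X}$, where $\xi_X$ is the vector field of $X$ and
$p_{i,X}\in\C[Y]$. So, if $z$ denotes coordinates on $Y$, transposition
embeds $\A$ in the free graded $R$-module $\mathcal W$ with basis
$z^\beta(h\partial_z)^\gamma$ in degree $|\gamma|$. Modulo $(\la,h)$, the
algebra $\mathcal W$ becomes $\C[T^*Y]$ and the $\hat X$ become the
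components of the moment map, so the image of $\A$ is $B$.

Lift $B$ to a graded $G$-stable subspace $\tilde B\subset\A$. By the graded
Nakayama lemma, a homogeneous basis of $\tilde B$ extends to an $R$-basis of
$\mathcal W$. Hence $R\tilde B\cong N\otimes R$, and $\A/R\tilde B$ is
torsion free. Its isotypic components have rank zero, since $\A$ embeds in
$N\otimes R$. So $\A=R\tilde B$.
\end{proof}

\section{Extension to $U_q(\G)$ modules}

Let $U_q(\G)$ be the quantized enveloping algebra over $\C[[t]]$, with
$q=e^t$. We use two standard consequences of Drinfeld's algebra isomorphism
$U_q(\G)\cong U(\G)[[t]]$, see \cite{CP}.
\begin{itemize}
\item[(C)] The quantum generalized Verma module of weight $\la/h$ is a
representation $\phi_q:U_q(\G)\to\End_K(M)[[t]]$ that reduces to $\phi$ at
$t=0$ and has matrix entries in $\C[\la/h][[t]]$.
\item[(D)] A $U_q(\G)$-module $V$ that is free of finite rank over $\C[[t]]$
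is a direct sum of the deformations $E_q=E[[t]]$ of simple $\G$-modules $E$.
In particular, every $\G$-map $E\to V/tV$ lifts to a map $E_q\to V$.
\end{itemize}
The adjoint action $u\cdot a=\sum\phi_q(u_{(1)})\,a\,\phi_q(Su_{(2)})$ makes
$\End_K(M)[[t]]$ a $U_q(\G)$-module with equivariant multiplication. As in
\cite{DGS}, choose an adjoint submodule $\G_q\subset U_q(\G)$, free of rank
$\dim\G$, that reduces to $\G$ at $t=0$.

The second section of \cite{DGS} presents the algebra generated by
$h\phi_q(\G_q)$ as a free $\C[[t,\la,h]]$-module whose reduction modulo $t$
is $\A$, extended to power series. By Proposition \ref{counter}, these two
properties cannot hold together in general, so here too the scalars must be
enlarged. Put
$$J=t\,R'[\la/h][[t]],\qquad k=R'+J.$$
The ring $k$ contains the matrix entries of $h\phi_q(\G_q)$, and the
elements of $1+J$ are invertible in it. Let $\A_q$ be the $k$-algebra
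generated by $h\phi_q(\G_q)$.

\begin{theorem}\label{quantum}
The algebra $\A_q$ is a $U_q(\G)$-module with equivariant multiplication. It
is free over $k$, and $\A_q/J\A_q\cong\A'$.
\end{theorem}

\begin{proof}
The first statement holds because $\A_q$ is generated by a submodule. For
each simple module $E$, choose a basis $u_1,\dots,u_\ell$ of $E^L$. By
Frobenius reciprocity and the isomorphism $\sigma:\A'\to N\otimes R'$, the
module $\Hom_G(E,\A')$ has an $R'$-basis $f_1,\dots,f_\ell$ for which
$\big(\ev{f_i(u_j)}\big)$ is the identity matrix. Each $f_i$ is an
$R'$-combination of maps $E\to\G^{\otimes n}\to\A$. By (D), it is therefore
the constant term of a $U_q(\G)$-map $F_i:E_q\to\A_q$.

Consider the elements $F_i(u)$, for all $E$ and $i$, with $u$ running over a
basis of $E$. Their constant terms form an $R'$-basis of $\A'$. Taking the
lowest power of $t$ in a relation shows that they are independent over $k$.
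It remains to show that they span $\A_q$.

By (D), $\A_q$ is spanned by the images of $U_q(\G)$-maps $F:E_q\to\A_q$.
The matrix $\big(\ev{F_i(u_j)}\big)$ has determinant in $1+J$. So after
subtracting a $k$-combination of the $F_i$ from $F$, we may assume that
$\ev{F(u_j)}=0$ for all $j$. If $F\neq0$, its lowest coefficient in $t$ is a
nonzero $\G$-map $f:E\to\End_K(M)$. The $\L$-invariant functional
$\ev{f(\,\cdot\,)}$ vanishes on $E^L$, hence on $E$. This contradicts Lemma
\ref{key}.
\end{proof}

\noindent{\bf Remarks. 1.} The ingredients of the proof of Theorem
\ref{main} are known. The map $\sigma$ is Berezin's covariant symbol.
Symbols of elements of $U(\G)$ were used for quantization by Karabegov on
flag manifolds \cite{Ka}, and by Molchanov on para-Hermitian symmetric
spaces \cite{Mo}, where they fill out the function algebra for generic
weight. Congruence (\ref{symb}) is in \cite{DGS}. The map $\sigma$ is
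implicit there too, as the dual of an isomorphism
${\rm Ind}_\L^\G{\bf 1}\cong M\otimes M^*$ at generic weight, but it serves
only to bound multiplicities. Lemma \ref{key} is the injectivity of the
highest matrix coefficient, compare \cite{KST}, with the classical Casimir
argument in place of irreducibility. Its reduction to $v_0$ also appears in
\cite{DM}.

\noindent{\bf 2.} The simplification comes from using this one map for both
injectivity and surjectivity, and from keeping $\la$ indeterminate until the
last step. At a fixed $\la_0$ the number $(\la_0,\nu)$ may vanish, and the
quadratic Casimir would not suffice. As a result, the proof needs no
irreducibility criterion, dual Verma module, description of $M\otimes M^*$
or specialization to generic $h$. It also avoids the inverse Shapovalov
form, on which the star products of \cite{AL,KST} are built.

\noindent{\bf 3.} The idea of testing the adjoint component with derivatives
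of invariants comes from Richardson \cite{Ri} and Douglass \cite{Do}. The
eigenvalue of the noncommutative Pfaffian is well known, see \cite{Ha}. We
know of no earlier mention that freeness over $\C[\la,h]$ fails.

\noindent{\bf 4.} Theorem \ref{quantum} makes no claim about freeness over
the ring $\C[[t,\la,h]]$. Some division by $h$ is to be expected, since
Donin, Gurevich and Shnider later showed that not every semisimple orbit has
an equivariant two parameter quantization over $\C[[t,h]]$ \cite{DGS2}. For
the related quantization of conjugacy classes on quantum generalized Verma
modules, see \cite{Mu}.

\end{document}
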